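\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\res{{\upharpoonright}}
\newcommand\is{\unlhd}
\newcommand\pis{\lhd}
\newcommand\OR{\mathrm{OR}}
\newcommand\ult{\mathrm{ult}}
\newcommand\ran{\mathrm{ran}}
\newcommand\crit{\mathrm{crit}}
\newcommand\card{\mathrm{card}}
\newcommand\cf{\mathrm{cf}}
\newcommand\lh{\mathrm{lh}}
\newcommand\otp{\mathrm{otp}}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\Wbar{{\overline W}}
\newcommand\Ubar{{\overline U}}
\newcommand\kbar{{\bar\kappa}}
\newcommand\dbar{{\bar d}}

\begin{document}

\title{Covering for lower-part weasels}
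\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Jensen proved that if $0^\#$ does not exist, then every uncountable set of
ordinals lies inside a constructible set of the same size \cite{DeJe}.
For an inner model with a measurable cardinal, the corresponding property is
destroyed by adding a Prikry sequence.
Schimmerling and Woodin \cite{SW} therefore studied {\bf lower-part} weasels,
the Mitchell-Steel models $W=L[\vec E,x]$ in which no extender on $\vec E$ is
total. The levels of such a model may still satisfy strong large cardinal
axioms. Their main result \cite[Theorem~5.3]{SW} says that if $W$ is
lower-part and has a weak form of iterability, and $A\subseteq\kappa$ witnesses
the first failure of covering for $W$, then one of the following holds.
\begin{itemize}
\item[(a)] For some $\mu>\card(A)$, there is a normal, weakly amenable
ultrafilter on $\wp(\mu)\cap W$ whose ultrapower is wellfounded.
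\item[(b)] $A$ is included in a hull, formed in a level of $W$, of an ordinal
below $\kappa$ together with a Prikry-like set of indiscernibles cofinal in
$\kappa$.
\end{itemize}
They obtain (a) outright if $W$ satisfies strong condensation.

Here we give a simpler proof, which also shows that (a) always holds.
No condensation hypothesis is needed, and only the first of the two clauses in
their iterability hypothesis is used.

The proof in \cite{SW} follows the usual pattern for covering arguments; see
\cite{MiSchSt}, \cite{Mi} and, for a recent account, \cite{SZ}.
One collapses an elementary substructure $X$ to a transitive set $N$, finds a
premouse $\cP$ that projects below the preimage of $\kappa$, and lifts $\cP$ by
a long ultrapower. Most of the work goes into choosing $X$ so that the lift is
wellfounded and can be compared with $W$. In \cite{SW} this is done once for
successor cardinals and again for limit cardinals.

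We never lift $\cP$. We take for $X$ the union of any $\in$-chain of
substructures whose length, $\omega$ or $\omega_1$, differs from $\cf(\kappa)$.
If the relevant projectum of $\cP$ has cofinality $\cf(\kappa)$, then the
pigeonhole principle puts $\cP$ into $N$, and (a) follows by elementarity.
If it has any other cofinality, then we find either a covering set or a measure
that belongs to $N$. Successor and limit cardinals are treated together, and
there are no stationary sets of substructures and no minimal illfounded
ultrapowers.

In \S2 we fix notation and describe the iterations that occur.
In \S3 we prove the one comparison theorem that we need.
The pigeonhole argument is in \S4, and the covering theorem is in \S5.

Several ingredients come from earlier work.
The analysis of thorough iterations in \S2, and the dropping and absoluteness
arguments in \S3, are due to Schimmerling and Woodin \cite[\S\S2--4]{SW}; we
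prove them in the form that we use.
Pulling a premouse back along a chain of substructures, and recovering it in a
later one, is the method of Mitchell and Schimmerling \cite{MiSch}, used also in
\cite[\S3]{SW}.
That the indiscernibles in a covering argument determine a measure goes back to
Dodd and Jensen \cite{DoJe}; for the core model below a Woodin cardinal, see
\cite{MiSch2}, where measures from stationarily many substructures are pieced
together. Our use of countable unions of sets from $W$ is in the spirit of
Magidor \cite{Ma}.

\section{Thorough iterations}

Premice and iteration trees are those of \cite{MiSt} and \cite{outline}.
An $x$-premouse is built over the set of ordinals $x$; its critical points are
above $\cup x$, and all its hulls are understood to include
$(\cup x)\cup\{x\}$.
We write $\cM|\alpha$ for the initial segment of $\cM$ of height $\alpha$, and
$\cM\|\alpha$ for its passive version. The symbols $\is$ and $\pis$ mean initial
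segment and proper initial segment. The top extender counts as part of the
sequence, and for fine structure a type III premouse is identified with its
squash.
A premouse to be iterated comes with a degree $k$ for which it is $k$-sound
(by default $k=0$), and trees on it are $k$-maximal.
Cardinalities, cofinalities and successors are computed in $V$ unless another
model is indicated.

Let $\cM$ be $k$-sound. Its $k$th reduct $\cM^k$ is an amenable structure of
height $\rho_k(\cM)$ from which $\cM$ can be decoded.
Given a $\Sigma_1$ definition of a relation $R$ over $\cM^k$, and
$\beta<\rho_k(\cM)$, let $R_\beta$ be the part of $R$ that has witnesses in the
$\beta$th level of the $S$-hierarchy. Then $R$ is the increasing union of the
$R_\beta$, and by amenability $R_\beta\cap u\in\cM^k$ for all $u\in\cM^k$.
Let $h^\cM$ be the $\Sigma_1$ Skolem function of $\cM^k$ with parameter
$p_{k+1}(\cM)$, viewed as a partial function on finite sequences of ordinals.
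We write $h^\cM[S]$ for the image of $S^{<\omega}$.
If $\omega\cup(\cup x)\subseteq S$, this is the $\Sigma_1$ hull of $S$ and
$p_{k+1}(\cM)$.

\begin{definition}\label{sound}
$\cM$ is {\bf $\eta$-sound of degree $k$} iff $\cM$ is $k$-sound,
$\rho_{k+1}(\cM)\leq\eta\leq\rho_k(\cM)$, the parameter
$p_{k+1}(\cM)\setminus\eta$ is solid, and $h^\cM[\eta]=\cM^k$.
\end{definition}

Apart from the comparison lemma and the copying construction, we quote only the
following basic facts; see \cite{MiSt}, \cite{outline} and \cite{SchZe}.

\begin{itemize}
\item[(F1)] If $\alpha>\cup x$ is a cardinal of $\cM$, then $\cM|\alpha$ is
passive and its universe is $H_\alpha^\cM$.

\item[(F2)] If $E$ is on the $\cM$-sequence and $\zeta=\crit(E)$, then the
normal measure derived from $E$ is on the sequence at some index
$\alpha\leq\lh(E)$. If $\alpha=\lh(E)$, we call $E$ a measure; then
$\cM\|\lh(E)$ satisfies that $\zeta^+$ is the largest cardinal.
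Otherwise $\cM\|\lh(E)$ satisfies that $\alpha$ has cardinality $\zeta^+$.

\item[(F3)] Let $\cM$ be $\eta$-sound of degree $k$, and let $j:\cM\to\cN$ be a
branch embedding of degree $k$ with $\crit(j)\geq\eta$. Then
$\rho_{k+1}(\cN)=\rho_{k+1}(\cM)$, and $j$ preserves $p_{k+1}$ and its solidity
above $\eta$. The image of $\cM^k$ is $h^\cN[\eta]$, and
$\cN^k=h^\cN[\eta\cup S]$, where $S$ is the set of generators of the extenders
applied along the branch.

\item[(F4)] Let $\cM$ be an $x$-premouse that is $\eta$-sound of degree $k$.
Suppose that the hull $H=h^\cM[S]$ is cofinal in $\rho_k(\cM)$, contains the
solidity witnesses for $p_{k+1}(\cM)\setminus\eta$, and satisfies
$H\cap\eta=S$. Then $H$ collapses to the $k$th reduct of an $x$-premouse $\cM^*$
that is $\otp(S)$-sound of degree $k$, and the inverse of the collapse extends
to a near $k$-embedding of $\cM^*$ into $\cM$.
\end{itemize}

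\begin{definition}
A premouse $\cL$ is {\bf lower-part} iff it is passive and no extender on its
sequence is total over it. A premouse $\cM$ {\bf overtakes} such an $\cL$ iff
some iteration tree on $\cM$, using only extenders of length at most $\OR^\cL$,
has a last model with $\cL$ as an initial segment.
\end{definition}

The tree may be trivial. Such trees are thorough in the terminology of
\cite{SW}. We write $\cM_\xi$, $E_\xi$ and $j_{\xi,\gamma}$ for the models,
extenders and embeddings of a tree, and put $c_\xi=\crit(E_\xi)$.
A stage $\xi$ is a {\bf drop} iff the model or the degree drops in forming
$\cM_{\xi+1}$.

\begin{lemma}\label{linear}
Let $\cT$ witness that $\cM$ overtakes $\cL$.
\begin{itemize}
\item[(a)] Each $E_\xi$ is a measure, the $c_\xi$ increase, and $\cT$ is linear
with finitely many drops. If $\xi$ is not a drop, then $E_\xi$ is the first
total extender of $\cM_\xi$.
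\item[(b)] Suppose that $\xi_0<\gamma<\lh(\cT)$, that $\gamma$ is a limit
ordinal, and that $[\xi_0,\gamma)$ contains no drop. Then
$C=\{c_\xi\mid\xi_0\leq\xi<\gamma\}$ is club in its supremum $c$, and
$j_{\xi,\gamma}(c_\xi)=c$ for $\xi\in[\xi_0,\gamma)$. The first total extender
of $\cM_\gamma$ is a measure on $c$, generated by the tails of $C$.
\item[(c)] $\cT$ belongs to every inner model of {\rm ZFC} that contains $\cM$.
\end{itemize}
Moreover, overtaking is absolute for transitive models of {\rm ZFC}$^-$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{linear}]
By the agreement between the models of a tree, $\lh(E_\xi)$ is a cardinal of
$\cL$ or its height, and $\cM_\xi\|\lh(E_\xi)=\cL|\lh(E_\xi)$.
This premouse is lower-part by (F1). So by (F2), $E_\xi$ is a measure, and
$(c_\xi^+)^\cL$ is the last $\cL$-cardinal below $\lh(E_\xi)$.
The lengths increase, hence so do the $c_\xi$.
Being a limit cardinal of $\cL$, each $c_\xi$ exceeds all earlier lengths.
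Thus $\cT$ is linear, and since it has a last model, it drops finitely often.
If $\xi$ is not a drop, then $E_\xi$ is total over $\cM_\xi$, and we have seen
that no earlier extender is. This proves (a).

Iteration maps preserve the first total extender. So between drops, $\cT$ is the
iteration of one normal measure and its images, and (b) is the usual description
of such an iteration.
By (a), $\cT$ is given by an absolute recursion from $\cM$, $\lh(\cT)$, and the
finitely many pairs $(\xi,\lh(E_\xi))$ with $\xi$ a drop. This proves (c).

Finally, $\cM$ overtakes $\cL$ iff the linear iteration of $\cM$ by least
disagreement with $\cL$ reaches a wellfounded model extending $\cL$.
This is decided by a recursion of length at most $\OR^\cL+1$, which any
transitive model of ZFC$^-$ containing $\cM$ and $\cL$ computes correctly.
\end{proof}

\begin{definition}
A {\bf $W$-measure on $\mu$} is a nonprincipal normal ultrafilter $U$ on
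$\wp(\mu)\cap W$, weakly amenable to $W$, for which $\ult(W,U)$ is wellfounded.
\end{definition}

\begin{lemma}\label{measure}
Let $W$ be a lower-part $x$-weasel, $\kappa$ an infinite ordinal, and
$\lambda>\kappa^{+\omega}$ a cardinal. If an $x$-premouse of cardinality at most
$\kappa$ overtakes $W|\lambda$, then there is a $W$-measure on some
$\mu>\kappa$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{measure}]
Choose $\mu=\kappa^{+m}$, with $0<m<\omega$, that is not a drop.
Since $\card(\cM_\xi)\leq\card(\kappa+\xi)$, the iteration continues past stage
$\mu$, and $\sup_{\xi<\mu}c_\xi=\mu$.
By Lemma~\ref{linear}, $E_\mu$ is a measure on $\mu$ generated by the tails of a
club. As $\cM_\mu\|\lh(E_\mu)=W|(\mu^{++})^W$, it is a normal, weakly amenable
ultrafilter on $\wp(\mu)\cap W$. Any countably many of its members have a common
element, so its ultrapower is wellfounded.
\end{proof}

\section{Comparison from internal iterability}

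\begin{definition}\label{iterable}
An $x$-weasel $W$ is {\bf internally iterable} iff the following holds in $W$.
Every countable premouse that embeds elementarily into a level of $W$ has an
iteration strategy for finite stacks of normal trees, each of length at most
$\omega_1+1$.
\end{definition}

This is clause (a) of internal $\star\star$-iterability
\cite[Definition~4.1]{SW}. The bound there is written as $\omega_1$. We read it
as including the choice of a branch at stage $\omega_1$, since it is used in
\cite[\S4]{SW} to obtain successful coiterations of countable premice.
Clause (b), on infinite compositions of trees, will not be needed.

From now on, $W$ is an internally iterable, lower-part $x$-weasel, and
$\lambda>\cup x$ is an uncountable regular cardinal.
A linear tree is consistent with every strategy. So by taking a countable
elementary substructure in $W$, we see that finite stacks of linear trees on
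$W|\lambda$ that are formed in $W$ have wellfounded models.

\begin{definition}
A {\bf $W$-mouse} of degree $k$ is a $k$-sound $x$-premouse that has a near
$k$-embedding into a $k$-sound initial segment of a model of some linear tree
$\cT\in W$ on $W|\lambda$. The embedding need not belong to $W$.
\end{definition}

\begin{definition}
An ordinal $\eta\leq\OR^\cM$ is a {\bf cutpoint} of $\cM$ iff $\cM\|\eta$ is
lower-part and no $E$ on the $\cM$-sequence has $\crit(E)<\eta\leq\lh(E)$.
We count $0$ as a cutpoint of every premouse.
\end{definition}

\begin{theorem}\label{compare}
Let $\cM$ and $\cN$ be $W$-mice that agree below a common cutpoint $\eta$.
Suppose that each is lower-part or is $\eta$-sound of its given degree.
Then either one is an initial segment of the other, or one of them is
lower-part, is not $\eta$-sound, and is overtaken by the other.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{compare}]
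We first prove this with ``$W$-mice'' replaced by ``countable
$(\omega_1+1)$-iterable premice over the same set''.
Consider a successful coiteration.
Any extender with critical point $\zeta<\eta$ on either starting sequence has
length below $(\zeta^+)^{\cM\|\eta}$, read as $\eta$ if there is no such
cardinal. Iteration maps with critical point at least $\eta$ preserve this
bound. (If the critical point equals $\eta$, then the bound is less than
$\eta$.) So by induction, all critical points used are at least $\eta$.

If a lower-part side moves, then its main branch drops. For suppose that the
side is $\cM$, and that the first extender $E_\xi$ applied along the branch is
total over $\cM$. Then $\xi>0$, and $\cM$ and $\cM_\xi\|\lh(E_\xi)$ compute the
same successor of $c_\xi$. The ordinal $\lh(E_0)>c_\xi$ is a cardinal in the
second premouse but not in the first, so it exceeds this successor.
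By (F2), the normal measure of $E_\xi$ is indexed below $\lh(E_0)$.
It is then a total extender on the $\cM$-sequence, which is impossible.

Hence, on any side that moves, the last model $\cR$ is reached by a nontrivial
branch embedding $j:\cR^*\to\cR$ of some degree $m$, where $\cR^*$ is
$\eta'$-sound of degree $m$ and
$$\eta'=\max(\eta,\rho_{m+1}(\cR^*))\leq\crit(j).$$
Here $\cR^*$ is the premouse to which we last drop, or the starting premouse if
there is no drop. By (F3), $\cR$ is $m$-sound but not $(m+1)$-sound, it is not
$\eta$-sound of any degree, and $j$ is obtained by collapsing $h^\cR[\eta']$.
So $\cR$ determines $\cR^*$ and $j$, and is not a proper initial segment of any
premouse. If both sides moved, they would therefore have the same $\cR$ and the
same $j$. The first extenders applied in forming $j$ on the two sides would be
compatible, which cannot happen in a coiteration; see the proof of
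\cite[Theorem~3.11]{outline}.

Suppose then that only $\cM$ moves, so that $\cN\is\cR$.
If $\cN$ were $\eta$-sound, we would have $\cN\pis\cR$, and $\cN$ would have
cardinality at most $\eta$ in $\cR$. But $\lh(E_0)$ is a cardinal of $\cR$ with
$\eta<\lh(E_0)\leq\OR^\cN$. So $\cN$ is lower-part and not $\eta$-sound, and
$\cM$ overtakes it. This settles the countable case.

Call $(\cM,\cN,\eta)$ bad iff it consists of two premice over the same set, with
degrees, and an ordinal, for which the hypotheses other than being $W$-mice hold
and the conclusion fails. By Lemma~\ref{linear}, badness is absolute for
transitive models of ZFC$^-$.
Suppose that there is a bad triple of $W$-mice, with near embeddings into
$\cR_0,\cR_1\in W$. Let $G$ be generic over $V$ for the collapse of a large
ordinal to $\omega$. The statement
\begin{quote}
there is a countable bad triple whose premice have near embeddings, of the given
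degrees, into $\cR_0$ and $\cR_1$
\end{quote}
is true in $V[G]$, and is $\Sigma^1_2$ in reals of $W[G]$ coding $\cR_0$ and
$\cR_1$. By Shoenfield absoluteness it holds in $W[G]$, so it is forced over
$W$.

Now work in $W$. Collapse a countable elementary substructure of a large
$H_\theta$ that contains the forcing, $\cR_0$, $\cR_1$, and the linear trees
from which they come, and choose a generic over the collapse. This gives a
countable bad triple whose premice have near embeddings into the collapses of
$\cR_0$ and $\cR_1$. Those collapses are initial segments of linear iterates of
the collapse of $W|\lambda$, so they are $(\omega_1+1)$-iterable by
Definition~\ref{iterable}. By copying, so are the premice of the triple.
This contradicts the countable case, applied in $W$.
\end{proof}

\section{Collapsing premice}

Throughout this section we assume the following.
\begin{itemize}
\item $\nu\geq\card(\cup x)$ is an uncountable cardinal, and there is no
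$W$-measure on any ordinal above $\nu$.
\item $\kappa>\nu^+$ is a cardinal of $W$, $\tau=\cf(\kappa)\leq\nu$, and
$\vec d=\langle d_\xi\mid\xi<\tau\rangle$ is a sequence of ordinals whose range
is cofinal in $\kappa$.
\item $\lambda>\kappa^{+\omega}$.
\end{itemize}

\begin{lemma}\label{inW}
No $x$-premouse of cardinality at most $\kappa$ overtakes $W|\lambda$.
If an $x$-premouse $\cM$ of cardinality $\nu$ embeds elementarily into
$W|\lambda$, then $W|\lambda$ overtakes $\cM$ by a tree in $W$, and $\cM\in W$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{inW}]
The first assertion follows from Lemma~\ref{measure}. For the second, $\cM$ is a
lower-part $W$-mouse, so we may apply Theorem~\ref{compare} with $\eta=0$, and
then Lemma~\ref{linear}(c).
\end{proof}

Call $X\prec H_{\lambda^+}$ {\bf suitable} iff $\card(X)=\nu$ and
$\nu\cup\{\nu,x,\vec d,W|\lambda\}\subseteq X$.
We attach several objects to a suitable $X$.
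Let $\pi:N\to X$ invert the transitive collapse, and let
$\mu=X\cap\nu^+=\crit(\pi)$.
Members of $X$ of size at most $\nu$ are subsets of $X$, so
$X\cap H_{\nu^+}$ is included in $N$ and fixed pointwise by $\pi$.
Let $\Wbar$, $\kbar$ and $\dbar_\xi$ be the preimages of $W|\lambda$, $\kappa$
and $d_\xi$, and put $J=\Wbar|\kbar$. Note that $\cf(\kbar)=\tau$.
Let $\eta=\kbar$ if $\kbar$ is a limit cardinal of $\Wbar$, and let $\eta$ be
the $\Wbar$-cardinal preceding $\kbar$ otherwise.
Then $\mu\leq\eta$ and $\mu<\kbar$.

Let $\cT$ witness that $W|\lambda$ overtakes $\Wbar$.
If $\cT$ is nontrivial, then stage $0$ is a drop, since $W$ is lower-part.
Applying (F3) from the last drop before $\xi$, we get the following for
$0<\xi<\lh(\cT)$.
\begin{itemize}
\item[$(*)$] If $k$ is the degree of $\cM_\xi$ and
$\alpha=\sup_{\zeta<\xi}(c_\zeta+1)$, then $\cM_\xi$ is $\alpha$-sound of degree
$k$ and $\rho_{k+1}(\cM_\xi)<\alpha$.
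\end{itemize}
Let $\gamma$ be the first stage at which $\cT$ ends or $c_\gamma\geq\eta$.
Then $\Wbar|(\eta^+)^\Wbar\is\cM_\gamma$.

We say that $X$ is {\bf collapsing} iff some $\cP\is\cM_\gamma$ of height at
least $\kbar$ has a projectum below $\kbar$. In that case let $\cP$ be the
shortest one. It is not an initial segment of $\Wbar$, because $\kbar$ is a
cardinal of the ZFC$^-$ model $\Wbar$.
If $X$ is not collapsing, then $\gamma=0$ by $(*)$, so $J=W|\kbar$ and $\kbar$
is a cardinal of $W$. In that case let $\cP=W|\lambda$.
Either way, $J\pis\cP$ and $\kbar$ is a cardinal of $\cP$.

\begin{lemma}\label{P}
Let $X$ be suitable.
\begin{itemize}
\item[(a)] $\eta$ is a cutpoint of $\Wbar$ and of $\cP$.
\item[(b)] If $X$ is collapsing, then there is an $n$ with
$\rho_{n+1}(\cP)<\kbar\leq\rho_n(\cP)$. Either $\cP$ is $(n+1)$-sound, or
$\gamma>0$ and $\cP=\cM_\gamma$ has degree $n$ in $\cT$.
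In both cases $\cP$ is $\eta$-sound of degree $n$.
\item[(c)] The set of $\eta$-sound initial segments of $\cP$ belongs to
$H_{\nu^+}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{P}]
An extender $E$ on either sequence with $\crit(E)<\eta\leq\lh(E)$ is total over
$\Wbar$. So it is not on the $\Wbar$-sequence, and $\lh(E)>\kbar$.
As $(\crit(E)^+)^\cP<\kbar$, (F2) puts its normal measure on the sequence of
$J$. This is impossible since $\Wbar$ is lower-part, so (a) holds.

By (a), a top extender of $\cP$ has critical point at least $\eta$, so
$\rho_0(\cP)\geq\kbar$ even if $\cP$ has type III. Thus $n$ exists, and
$\rho_{n+1}(\cP)\leq\eta$ since $\cP$ has no cardinal strictly between $\eta$
and $\kbar$. Proper initial segments are sound, so the rest of (b) follows from
$(*)$.

If $X$ is collapsing, then $\card(\cP)=\nu$ by (b), which gives (c).
Otherwise it suffices to show that $(\eta^+)^W<\nu^+$. If not, then $\eta$ is
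the $W$-cardinal preceding $\nu^+$, so $\eta\in X\cap\nu^+=\mu$. But
$\mu\leq\eta$.
\end{proof}

Now let $\delta=\omega_1$ if $\tau=\omega$, and let $\delta=\omega$ otherwise.
Choose suitable $X_i$ for $i<\delta$ so that $X_i\in X_{i'}$ whenever $i<i'$,
and put
$$X=\bigcup_{i<\delta}X_i .$$
Then $X$ is suitable. From now on the notation above refers to this $X$.
The objects attached to $X_i$ are written $\pi_i$, $\mu_i$, $\kbar_i$, $\eta_i$,
$J_i$ and $\cP_i$. They are definable in $H_{\lambda^+}$ from members of $X$, so
they belong to $X$.

\begin{theorem}\label{key}
Let $\cQ\is\cP$ be $\eta$-sound of degree $k$. If $\rho_k(\cQ)\geq\kbar$ and
$\cf(\rho_k(\cQ))=\tau$, then $\cQ\pis\Wbar$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{key}]
It is enough to show that $\cQ\in N$. For then, if $\cQ\pis\Wbar$ fails, $\cQ$
overtakes $\Wbar$ by Theorem~\ref{compare}, and this is true in $N$ by
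absoluteness. Hence $\pi(\cQ)$ overtakes $W|\lambda$. But $\pi(\cQ)$ is
$\pi(\eta)$-sound, so it has cardinality at most $\kappa$, contrary to
Lemma~\ref{inW}.

Let $h=h^\cQ\res\eta^{<\omega}$ and $p=p_{k+1}(\cQ)$, and let $w$ list the
solidity witnesses for $p\setminus\eta$. Fix increasing sequences
$\langle\alpha_\xi\mid\xi<\tau\rangle$ and $\langle\beta_\xi\mid\xi<\tau\rangle$
cofinal in $\kbar$ and $\rho_k(\cQ)$ respectively, the $\alpha_\xi$ being limit
ordinals above $\cup x$. Put
$$g_\xi=h_{\beta_\xi}\cap(J\|\alpha_\xi),$$
and choose $s_\xi\in\eta^{<\omega}$ with $h(s_\xi)=(\beta_\xi,w)$.
Then $g_\xi\in\cP$, so $g_\xi\in J$ by (F1).
Since $\tau$ and $\delta$ are distinct regular cardinals, there is an $i<\delta$
such that $\pi((g_\xi,s_\xi))\in X_i$ for cofinally many $\xi<\tau$. Let
$$e=\pi^{-1}\circ(\pi_i\res J_i):J_i\longrightarrow J
\qquad\text{and}\qquad Y=\ran(e).$$
Then $Y\prec J$, and $Y$ is cofinal in $\kbar$ because it contains each
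$\dbar_\xi$. Also $e=\pi^{-1}(\pi_i\res J_i)\in N$.

Let $H=h[Y\cap\eta]$. The function $h\cap J$ maps onto $J$, and it is the union
of those $g_\xi$ that belong to $Y$. So $Y$ is closed under it, and every member
of $Y$ has a preimage in $Y$. In other words,
$$H\cap J=Y.$$
By the choice of the $s_\xi$, the hull $H$ contains $w$ and is cofinal in
$\rho_k(\cQ)$. Let $\sigma:\cQ^*\to\cQ$ be given by (F4).
Then $\cQ^*$ is an $\eta_i$-sound $W$-mouse, $\cQ^*\|\kbar_i=J_i$, and $\sigma$
extends $e$. Moreover, $\eta_i$ is a cutpoint of $\cQ^*$, and $\kbar_i$ is a
cardinal of $\cQ^*$ or its height, since $\sigma$ would carry a counterexample
to one in $\cQ$.

Apply Theorem~\ref{compare} to $\cQ^*$ and $\cP_i$ at $\eta_i$.
If $X_i$ is collapsing, then both are $\eta_i$-sound, so one is an initial
segment of the other; and $\cP_i\pis\cQ^*$ would collapse $\kbar_i$ in $\cQ^*$.
If $X_i$ is not collapsing, then $\cP_i=W|\lambda$, which $\cQ^*$ does not
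overtake. In both cases $\cQ^*\is\cP_i$.
By Lemma~\ref{P}(c) for $X_i$, it follows that
$\cQ^*\in X\cap H_{\nu^+}\subseteq N$.

Let $T$ be the $\Sigma_1$ satisfaction relation of $(\cQ^k,p)$, and let $T^*$ be
that of $((\cQ^*)^k,\sigma^{-1}(p))$, both given by the same $\Sigma_1$
definition. If $u\in J_i$ and $\beta<\rho_k(\cQ^*)$, then
$T^*_\beta\cap u\in J_i$ and
$e(T^*_\beta\cap u)=T_{\sigma(\beta)}\cap e(u)$.
Since $H$ is cofinal in $\rho_k(\cQ)$ and $Y$ is cofinal in $\kbar$,
$$T\cap J=\bigcup\left\{e(T^*_\beta\cap u)\mid u\in J_i\ \land\
\beta<\rho_k(\cQ^*)\right\}.$$
The right side is computed from $e$ and $\cQ^*$, so $T\cap J\in N$.
By $\eta$-soundness, $\cQ^k$ is the transitive collapse of the term model given
by $T\cap J$. Hence $\cQ^k$ and $\cQ$ belong to $N$.
\end{proof}

\begin{corollary}\label{cor}
{\rm (a)} If $X$ is collapsing, then $\cf(\rho_n(\cP))\neq\tau$.

{\rm (b)} Every partial function $g\in\cP$ from $\eta^{<\omega}$ to $\kbar$
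belongs to $\Wbar$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (a), take $\cQ=\cP$ in Theorem~\ref{key}.
In (b), if $\eta<\kbar$, then $\kbar=(\eta^+)^\cP$, so $g\in J$ by (F1).
Suppose that $\eta=\kbar$ and $g\notin J$. Let $\cQ\pis\cP$ be the level over
which $g$ is first defined. Then $\cQ$ is sound and $\rho_\omega(\cQ)=\kbar$.
For large $k$, therefore, $\cQ$ is $\eta$-sound of degree $k$ and
$\rho_k(\cQ)=\kbar$ has cofinality $\tau$. So $\cQ\pis\Wbar$ and $g\in\Wbar$.
\end{proof}

\section{The covering theorem}

\begin{theorem}\label{main}
Let $W$ be an internally iterable, lower-part $x$-weasel.
Suppose that $A\supseteq\cup x$ is an uncountable set of ordinals that is not
included in any $B\in W$ with $\card(B)=\card(A)$.
Then there is a $W$-measure on some ordinal greater than $\card(A)$.
\end{theorem}

The hypotheses of \cite[Theorem~5.3]{SW} imply these, and our conclusion is
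its alternative (a). So that theorem follows, including its assertion about
strong condensation. It is remarked in \cite{SW}, without details, that certain
examples call for alternative (b). By Theorem~\ref{main}, (a) holds in any such
example as well.

Put $\nu=\card(A)$. We begin by replacing $A$ with a sequence no cofinal part of
which can be covered.

\begin{lemma}\label{seq}
There are a $W$-cardinal $\kappa>\nu^+$ with $\tau=\cf(\kappa)\leq\nu$, and
ordinals $d_\xi<\kappa$ for $\xi<\tau$, such that each $F\in W$ of
$W$-cardinality less than $\kappa$ contains $d_\xi$ for only boundedly many
$\xi<\tau$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{seq}]
Call a set coverable iff it is included in a member of $W$ of cardinality at
most $\nu$. Let $\kappa$ be least such that some $A'\subseteq\kappa$ of
cardinality at most $\nu$ is not coverable.
If $F\in W$ has $W$-cardinality less than $\kappa$, then a bijection in $W$
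shows that all subsets of $F$ of size at most $\nu$ are coverable.
So $\kappa$ is a cardinal of $W$ and $A'$ is cofinal in $\kappa$.
Clearly $\kappa\geq\nu^+$, and $\kappa\neq\nu^+$ because
$\tau=\cf(\kappa)\leq\nu$.

Let $\langle\alpha_\xi\mid\xi<\tau\rangle$ be increasing and cofinal in
$\kappa$. Choose $B_\xi\in W$ of size at most $\nu$ with
$A'\cap\alpha_\xi\subseteq B_\xi\subseteq\alpha_\xi$.
By (F1), $W$ has an enumeration $\langle b_d\mid d<\kappa\rangle$ of its bounded
subsets of $\kappa$. Choose $d_\xi$ with $b_{d_\xi}=B_\xi$.
If some $F$ as in the statement contained $d_\xi$ for cofinally many $\xi$, then
so would some $F'\in W$ of size at most $\nu$. But then
$$\bigcup\left\{b_d\mid d\in F'\cap\kappa\ \land\ \otp(b_d)<\nu^+\right\}$$
would be a member of $W$ of size at most $\nu$ that includes $A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that there is no $W$-measure on an ordinal above $\nu$.
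Take $\kappa$ and $\vec d$ from Lemma~\ref{seq}; the $d_\xi$ converge to
$\kappa$. There are only set many ultrafilters on the algebras
$\wp(\alpha)\cap W$ for $\alpha\leq\kappa$. So we may choose a regular
$\lambda>\kappa^{+\omega}$ such that whenever one of them gives an illfounded
ultrapower of $W$, functions in $W|\lambda$ witness this.
We adopt $X$ and the other notation of \S4.
By Corollary~\ref{cor}(b), Lemma~\ref{seq} and the elementarity of $\pi$, we
have the following.
\begin{itemize}
\item[$(\dagger)$] If $\alpha\leq\eta$, $\alpha<\kbar$, and $g\in\cP$ is a
partial function from $\alpha^{<\omega}$ to $\kbar$, then
$\dbar_\xi\in\ran(g)$ for only boundedly many $\xi<\tau$.
\end{itemize}

\bigskip

\noindent
{\bf Case~1.} {\it $X$ is collapsing.}

\bigskip

Let $h=h^\cP$ and $\rho=\rho_n(\cP)$. By Corollary~\ref{cor}(a),
$\cf(\rho)\neq\tau$, and so $\rho>\kbar$. Hence for $\beta<\rho$, the function
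$$g_\beta=h_\beta\cap(\eta^{<\omega}\times\kbar)$$
belongs to $\cP$, and therefore to $\Wbar$.

\bigskip

\noindent
{\bf Claim~5.1.1.}
{\it $\cP=\cM_\gamma$ has degree $n$ in $\cT$, $\gamma$ is a limit ordinal, and
$\sup_{\xi<\gamma}c_\xi=\kbar=\eta$.}

\begin{proof}[Proof of Claim~5.1.1]
If not, then by Lemma~\ref{P}(b) and $(*)$, there is an $\alpha\leq\eta$ with
$\alpha<\kbar$ and $\kbar\subseteq h[\alpha]$.
Each $\dbar_\xi$ then lies in $g_\beta[\alpha]$ for all large $\beta<\rho$.
Since $\cf(\rho)\neq\tau$, one $\beta$ serves for cofinally many $\xi<\tau$.
This contradicts $(\dagger)$.
\end{proof}

Fix $\xi_0<\gamma$ above all drops below $\gamma$, and let
$C=\{c_\xi\mid\xi_0\leq\xi<\gamma\}$.
By Lemma~\ref{linear}(b), $C$ is club in $\kbar$, and its tails generate a total
measure $\Ubar$ on the $\cP$-sequence.
By Corollary~\ref{cor}(b) and the choice of $\gamma$, the premice $\cP$ and
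$\Wbar$ have the same subsets of $\kbar$. So $\Ubar$ is a normal ultrafilter on
$\wp(\kbar)\cap\Wbar$ that is weakly amenable to $\Wbar$.

\bigskip

\noindent
{\bf Claim~5.1.2.} {\it $\Ubar\in N$.}

\begin{proof}[Proof of Claim~5.1.2]
Suppose that $\tau>\omega$. Let $D\in X$ be club in $\kappa$ of order type
$\tau$. Then $D\subseteq X$, so $\pi$ maps the club $\pi^{-1}(D)$ onto $D$ in an
order preserving way. Thus the pointwise image of $C\cap\pi^{-1}(D)$ is club in
$\kappa$, and $\pi(Z)$ contains a club for every $Z\in\Ubar$.
Since $\Ubar$ is an ultrafilter, it is the restriction to $\Wbar$ of the club
filter on $\kbar$ as computed in $N$.

Suppose that $\tau=\omega$, so that $\cf(\rho)>\omega$.
Let $\xi_0\leq\xi<\gamma$. By $(*)$ and (F3), $h[c_\xi]$ and $h[c_\xi+1]$ are
the images of the $n$th reducts under $j_{\xi,\gamma}$ and $j_{\xi+1,\gamma}$.
By Lemma~\ref{linear}(b),
$$h[c_\xi]\cap\kbar=c_\xi\qquad\text{and}\qquad
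h[c_\xi+1]\cap\kbar=c_{\xi+1}.$$
So if $c_\xi\leq d<c_{\xi+1}$, then $c_\xi$ is the least $c$ with
$d\in h[c+1]$.
For each of the cofinitely many $m<\omega$ with $\dbar_m\geq c_{\xi_0}$, let
$a_m$ be the least $c$ with $\dbar_m\in h[c+1]$.
The $a_m$ form a cofinal subset of $C$.
As $\cf(\rho)>\omega$, there is a single $\beta$ such that each $a_m$ is also
the least $c$ with $\dbar_m\in g_\beta[c+1]$.
Both $g_\beta$ and $\langle\dbar_m\mid m<\omega\rangle$ are in $N$, so the set
of the $a_m$ is in $N$. Its tails generate $\Ubar$.
\end{proof}

\noindent
{\bf Claim~5.1.3.} {\it $\ult(\Wbar,\Ubar)$ is wellfounded.}

\begin{proof}[Proof of Claim~5.1.3]
Let $j:\cP\to\cP'$ be the degree $n$ ultrapower by $\Ubar$.
Use $j$ to copy the part of $\cT$ from stage $\gamma$ onward to a tree on
$\cP'$. Since $\cT\in W$, all of this takes place in $W$ and forms a finite
stack of linear trees on $W|\lambda$. So the models are wellfounded.
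The last copy map $j'$ is defined on $\Wbar$. The extenders copied have critical
points at least $\kbar$, so $j'$ agrees with $j$ on $\wp(\kbar)\cap\Wbar$.
Hence $[f]\mapsto j'(f)(\kbar)$ is an $\in$-preserving map from
$\ult(\Wbar,\Ubar)$ into a wellfounded model.
\end{proof}

By these claims and elementarity, $\pi(\Ubar)$ is a normal, weakly amenable
ultrafilter on $\wp(\kappa)\cap W$, and $\ult(W|\lambda,\pi(\Ubar))$ is
wellfounded. By the choice of $\lambda$, it is a $W$-measure on $\kappa$, a
contradiction.

\bigskip

\noindent
{\bf Case~2.} {\it $X$ is not collapsing.}

\bigskip

Now $J=H_\kbar^W$ and $\mu<\kbar$. So $\mu$ is regular in $W$, and
$$U=\{Z\in\wp(\mu)\cap W\mid\mu\in\pi(Z)\}$$
is a normal ultrafilter. It is weakly amenable, because every $\mu$-sequence in
$W$ of subsets of $\mu$ belongs to $J$, and its image under $\pi$ is in $W$.
As $\mu>\nu$, its ultrapower must be illfounded. Choose functions
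$f_m:\mu\to\OR$ in $W|\lambda$ such that $\{f_{m+1}<f_m\}\in U$ for all
$m<\omega$, where $\{f<f'\}$ abbreviates
$\{\alpha\mid f(\alpha)<f'(\alpha)\}$.

For an infinite $\zeta$ with $\cup x<\zeta\leq\mu$, to be specified below, let
$\sigma:\cM\to W|\lambda$ invert the collapse of the Skolem hull of
$\zeta\cup\{f_m\mid m<\omega\}$, and let $\sigma(\bar f_m)=f_m$.
Both of our choices will have $\card(\zeta)=\nu$, so $\cM\in W$ by
Lemma~\ref{inW}. Let $H_m$ be the Skolem hull of
$\zeta\cup\{\bar f_0,\dots,\bar f_m\}$ in $\cM$. Then
$$\cM=\bigcup_{m<\omega}H_m,\qquad H_m\in W,\qquad\card^W(H_m)\leq\zeta .$$

Suppose that $\tau>\omega$, and take $\zeta=\mu$.
By $(\dagger)$, each $H_m$ contains $\dbar_\xi$ for only boundedly many $\xi$.
So some $\dbar_\xi$ is not in $\cM$. Hence $\OR^\cM<\kbar$ and $\cM\in J$.
Since $\sigma$ is the identity on $\mu+1$, we have
$\{\bar f_{m+1}<\bar f_m\}=\{f_{m+1}<f_m\}\in U$.
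The ordinals $\pi(\bar f_m)(\mu)$ therefore decrease with $m$, which is absurd.

Suppose that $\tau=\omega$. Then $\delta=\omega_1$, and
$\mu=\sup_{i<\omega_1}\mu_i$ has cofinality $\omega_1$.
Only countably many $g\in J$ are definable in $W|\lambda$ from $x$ and the
$f_m$. Choose $i<\omega_1$ with $\pi(g)\in X_i$ for all of them, and take
$\zeta=\mu_i$.
Each $H_m\cap\mu$ is bounded in $\mu$, as $\mu$ is regular in $W$.
So $\OR^\cM<\mu$, and $\cM\in W|\mu\subseteq X$.

Every subset $z$ of $\mu$ in $\ran(\sigma)$ has the form $g(s)$, where
$s\in\mu_i^{<\omega}$ and $g:\mu^{<\omega}\to\wp(\mu)$ is one of the functions
just considered. So $\pi(z)=\pi(g)(s)\in X_i$.
Applied to ordinals $z<\mu$, this gives $\ran(\sigma)\cap\mu=\mu_i$, and thus
$\sigma(\mu_i)=\mu$.
If $Z\in\wp(\mu_i)\cap\cM$, then $\pi(\sigma(Z))$ is a subset of $\nu^+$ in
$X_i$ whose intersection with $\mu_i$ is $Z$. Therefore
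$$\pi_i(Z)=\pi(\sigma(Z))\qquad\text{for all }Z\in\wp(\mu_i)\cap\cM .$$

Consider the following property of an ordinal $\alpha<\nu^+$: there are
functions $u_m:\mu_i\to\OR$ in $\cM$, for $m<\omega$, such that
$\alpha\in\pi_i(\{u_{m+1}<u_m\})$ for all $m$.
The $\bar f_m$ show that $\mu$ has this property.
Its parameters $\cM$, $\mu_i$ and $\pi_i$ belong to $X$, so some
$\alpha\in X\cap\nu^+=\mu$ has it too, with witnesses $u_m$.
As $\pi(\alpha)=\alpha$, the last display gives
$\alpha\in\sigma(\{u_{m+1}<u_m\})$ for all $m$.
So the ordinals $\sigma(u_m)(\alpha)$ decrease with $m$.
This contradiction finishes Case~2 and proves Theorem~\ref{main}.
\end{proof}

\end{document}
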